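\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\varepsilon}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cR{\mathcal R}
\def\Cov{\operatorname{Cov}}
\def\Var{\operatorname{Var}}

\begin{document}
\title[The ergodic theorem for von Mises statistics]{Necessary and sufficient conditions in the ergodic theorem for von Mises statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which symmetric kernels $f\in L_1(\mu^d)$ the averages
$$\frac1{n^d}\sum_{0\le i_1,\dots,i_d<n}f(\xi_{i_1},\dots,\xi_{i_d})$$
and their off-diagonal counterparts converge for every ergodic sequence with a given atomless marginal $\mu$. The answers are given in terms of the lower and upper integrals of $f$ relative to finite sums of products of integrable functions of one variable. For $d=2$, a version of $f$ obeys the ergodic theorem for all ergodic transformations if and only if these integrals are equal. If they are finite and different, the law of large numbers fails for a $\rho^*$-mixing sequence with any prescribed rate. For every $d$, the strong law for $U$-statistics holds for all absolutely regular sequences with densities if and only if both integrals are finite. For $d\ge3$, the kernels obeying it for all ergodic sequences with densities form a complete coanalytic set, so they admit no Borel criterion.
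\end{abstract}
\maketitle

\section{Introduction}\label{s1}

\subsection{Objectives and contents}
The ergodic theorem for von Mises statistics is known to hold for some integrable kernels and to fail for others. The purpose of this paper is to find the dividing line. The results are summarized below in four statements.

Let $(X,\mathcal F,\mu)$ be an atomless standard probability space. A \emph{kernel of degree $d$} is a real, symmetric, $\mu^d$-integrable Borel function $f$ on $X^d$. We write $\theta(f)=\int f\,d\mu^d$. A \emph{version} of $f$ is a kernel equal to $f$ almost everywhere. A \emph{process} is a strictly stationary sequence $(\xi_i)_{i\in\Z}$ with one-dimensional distribution $\mu$. Its \emph{von Mises statistics} are
$$V_nf=\frac1{n^d}\sum_{0\le i_1,\dots,i_d<n}f(\xi_{i_1},\dots,\xi_{i_d}),$$
and its \emph{$U$-statistics} $U_nf$, $n\ge d$, are the averages of the same terms over tuples of distinct indices.

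Two kinds of processes are of special interest. The first consists of the orbits $\xi_i=T^ix$ of an automorphism $T$ of $(X,\mathcal F,\mu)$. Here $V_nf$ involves the values of $f$ on a null set, so a version has to be chosen; this is the restriction problem of Denker and Gordin \cite{DG}. The second consists of the processes \emph{with densities}, for which the law of $(\xi_0,\dots,\xi_{n-1})$ is absolutely continuous with respect to $\mu^n$ for every $n$. For them $U_nf$ does not depend on the version.

A \emph{tensor} is a finite sum of functions $g_1\otimes\dots\otimes g_d$ with $g_i\in L_1(\mu)$. Define the upper and lower integrals
$$\theta^*(f)=\inf\{\theta(v):\ v\text{ is a tensor},\ v\ge f\ \text{a.e.}\},\qquad \theta_*(f)=-\theta^*(-f).$$
Clearly $\theta_*(f)\le\theta(f)\le\theta^*(f)$. Both are finite exactly when $f$ is \emph{product bounded}, that is, $|f|\le g^{\otimes d}$ a.e.\ for some nonnegative $g\in L_1(\mu)$. Let $\cR_d$ be the space of kernels with $\theta_*(f)=\theta^*(f)$. This is a form of Riemann integrability which involves no topology.

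Denker and Gordin proved the ergodic theorem for kernels in the projective tensor power $L_{d,\pi}(\mu^d)$ of $L_d(\mu)$. They observed that sandwiching gives more kernels, and suggested that a better suited function space should exist \cite[Remark 5]{DG}. In degree two we identify the largest possible one (Theorem \ref{crit}).

\medskip\noindent{\bf Statement A.} {\it For a kernel $f$ of degree $2$ the following are equivalent:
\begin{itemize}
\item $\theta_*(f)=\theta^*(f)$;
\item $f$ has a version such that $V_nf\to\theta(f)$ almost surely for every ergodic process;
\item $f$ has a version such that $V_nf$ converges almost everywhere for every ergodic automorphism;
\item $U_nf$ converges in probability for every ergodic process with densities.
\end{itemize}}

\medskip
For absolutely regular processes, equality is replaced by finiteness, and the criterion holds in all degrees (Theorem \ref{dom}).

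\medskip\noindent{\bf Statement B.} {\it Let $d\ge2$. Then $U_nf\to\theta(f)$ almost surely for every absolutely regular process with densities if and only if $\theta_*(f)$ and $\theta^*(f)$ are finite. Otherwise $(U_nf)$ is almost surely unbounded for some absolutely regular Markov chain with densities.}

\medskip
One might expect rapid strong mixing to give an intermediate class. For bounded kernels it gives nothing beyond ergodicity (Theorems \ref{osc} and \ref{clt}). Let $\rho^*(n)$ be the supremum of the maximal correlations of $(\xi_i)_{i\in S}$ and $(\xi_i)_{i\in S'}$ over sets $S,S'\subset\Z$ at distance at least $n$. It dominates the strong mixing coefficient $\alpha(n)$.

\medskip\noindent{\bf Statement C.} {\it Let $f$ be a product bounded kernel of degree $2$. For any positive numbers $r_n$ there is an ergodic process with densities such that $\rho^*(n)\le r_n$ for all $n\ge1$ and, almost surely,
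$$\liminf_n U_nf=\theta_*(f),\qquad \limsup_nU_nf=\theta^*(f).$$
A bounded $f$ obeys the Central Limit Theorem (CLT) for all processes with densities that are strongly mixing at a sufficiently fast rate if and only if $\theta_*(f)=\theta^*(f)$.}

\medskip
Finally, let $\cG_d\subset L_1(\mu^d)$ be the set of kernels such that $U_nf\to\theta(f)$ almost surely for every ergodic process with densities. Statement A gives $\cG_2=\cR_2$. No such description exists in higher degrees (Theorem \ref{high}).

\medskip\noindent{\bf Statement D.} {\it For $d\ge3$ the set $\cG_d$ is complete coanalytic. In particular, it is not analytic.}

\medskip
A condition of the form ``there exist majorants, approximants or expansions with a given Borel property'' defines an analytic set. Hence no condition of this form characterizes $\cG_d$ for $d\ge3$.

Section \ref{s2} contains the sufficiency of $f\in\cR_d$ and a principle which converts counterexamples with densities into automorphisms. Statement B is proved in Section \ref{s3}, Statements A and C in Sections \ref{s4} and \ref{s5}, and Statement D in Section \ref{s6}. Section \ref{s7} treats particular classes of kernels.

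\begin{remark}
The criteria concern kernels modulo null sets. We exhibit one good version, but we do not describe all good versions. Statement D refers to processes with densities. For automorphisms and $d\ge3$ we prove only that product boundedness is necessary and that $f\in\cR_d$ is sufficient.
\end{remark}

\subsection{Some history and earlier results}
For independent variables the strong law holds for every integrable kernel (Hoeffding \cite{Ho}). The basic result for dependent variables is Theorem U of Aaronson, Burton, Dehling, Gilat, Hill and Weiss \cite{Aa}. Let a real ergodic process with marginal $\mu$ be given, and let $|f|\le g^{\otimes d}$ everywhere, with $g\in L_1(\mu)$. Then $U_nf\to\theta(f)$ almost surely if $\mu$ is discrete, or $f$ is $\mu^d$-a.e.\ continuous, or the process is absolutely regular (weakly Bernoulli). The same paper gives counterexamples with particular bounded and unbounded kernels.

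The sufficiency in Statement B is part of Theorem U. The sufficiency in Statement A is essentially Theorem U after a change of topology (see Subsection \ref{topol}). What is new in these statements is the necessity, which requires a counterexample for \emph{every} kernel outside the class.

Further sufficient conditions and counterexamples are given in \cite{Ar,BBD,DG,DGV,Gi}, and for Markov chains in \cite{AB,FMPV}. Several of these conditions involve the kernel and the joint distributions together, so they are not restricted by our results. The CLT is due to Yoshihara \cite{Yo} under absolute regularity. Dehling and Wendler \cite{DW} proved it under strong mixing, assuming a continuity property of the kernel. Statement C shows that an assumption of this kind is unavoidable.

Two neighbouring theories should be credited. Vershik, Zatitskiy and Petrov \cite{VZP} study \emph{virtually continuous} functions and their restrictions to null sets; $\cR_d$ is related to these as Riemann integrability is to continuity. For uniform laws of large numbers, the connection between bracketing and convergence for all ergodic processes was developed by Adams and Nobel \cite{AN} and van Handel \cite{vH}. As to methods, Lemma \ref{boxes} is in the spirit of the Maurey--Nikishin factorization theorems \cite{Ma}. The use of the Cs\'aki--Fischer theorem to construct rapidly mixing sequences which are not absolutely regular is familiar from the work of Bradley (see \cite{Br}).

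\section{Preliminaries}\label{s2}

\subsection{Cells, tensors and the choice of a version}
We identify $(X,\mu)$ with $\{0,1\}^{\N}$ carrying the fair coin measure. A \emph{cell of rank $t$} is a set defined by fixing the first $t$ digits. The operator $E_t$ averages a function of several variables over products of cells of rank $t$. It also acts on absolutely continuous measures, through their densities, and it tends strongly to the identity in $L_1$. The normalized restriction of $\mu$ to $A$ is denoted by $\mu_A$. A \emph{step function} is a tensor whose factors take finitely many values; their level sets need not be unions of cells.

\begin{lemma}\label{suff}
\begin{enumerate}
\item[(i)] If $v$ is a tensor, then $U_nv$ and $V_nv$ tend to $\theta(v)$ almost surely for every ergodic process. Hence, for an ergodic process with densities and any kernel $f$, almost surely
$$\theta_*(f)\le\liminf U_nf\le\limsup U_nf\le\theta^*(f).$$
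\item[(ii)] Let $f\in\cR_d$. Put $\tilde f=\limsup_tE_tf$ where this is finite, and $\tilde f=0$ elsewhere. Then $\tilde f$ is a version of $f$, and $U_n\tilde f$ and $V_n\tilde f$ tend to $\theta(f)$ almost surely for every ergodic process.
\item[(iii)] For bounded $f$ it suffices to use step functions in the definition of $\theta^*(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) $V_n(g_1\otimes\dots\otimes g_d)$ is a product of Birkhoff averages. With $g=\sum|g_i|$, the terms having a repeated index add up, in modulus, to at most
$$d^2\max_{i<n}g(\xi_i)\Bigl(\sum_{i<n}g(\xi_i)\Bigr)^{d-1}=o(n^d).$$

(ii) The martingale convergence theorem gives $\tilde f=f$ a.e. Choose tensors with $u_j\le f\le v_j$ a.e.\ and $\theta(v_j-u_j)\to0$. Then $E_tu_j\le E_tf\le E_tv_j$ everywhere. Apply the martingale theorem to the countably many factors of these tensors. This gives a Borel set $X_0$ of full measure such that
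\begin{equation}\label{sand}
u_j\le\tilde f\le v_j\quad\text{everywhere on }X_0^d,\qquad j\ge1.
\end{equation}
Almost surely all $\xi_i$ lie in $X_0$, and (i) applies.

(iii) Let $|f|\le M$, and let $v\ge f$ be a tensor. Take a set $Y$ of measure close to $1$ on which the factors of $v$ are bounded. Approximating them uniformly on $Y$, we get a step function $s$ with $v\le s\le v+\e$ on $Y^d$ and $s=M$ elsewhere. Then $s\ge f$ a.e., and $\theta(s)$ is as close to $\theta(v)$ as we wish.
\end{proof}

Every $h\in L_{d,\pi}(\mu^d)$ has the form $\sum_j\lambda_j\,g_{j,1}\otimes\dots\otimes g_{j,d}$, where $\lambda_j\ge0$, $\sum\lambda_j<\infty$ and $|g_{j,i}|_d=1$. By H\"older's inequality,
\begin{equation}\label{tail}
\Bigl|\sum_{j>N}\lambda_j\,g_{j,1}\otimes\dots\otimes g_{j,d}\Bigr|\le\bigotimes_{i=1}^d\Bigl(\sum_{j>N}\lambda_j|g_{j,i}|^d\Bigr)^{1/d}.
\end{equation}
The right side is a tensor with integral at most $\sum_{j>N}\lambda_j$. Hence $\theta_*(h)=\theta(h)=\theta^*(h)$, whether or not $h$ is symmetric.

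\subsection{The space of processes with densities}
Let $\cA$ be the set of laws on $X^\Z$ of processes with densities. Write $P_n$ for the law of $(\xi_0,\dots,\xi_{n-1})$ under $P$. We give $\cA$ the metric $\sum_n2^{-n}\|P_n-Q_n\|$, where the norm is total variation. As a closed subset of $\prod_nL_1(\mu^n)$, it is a Polish space.

Let $W$ be a random nonempty finite word with letters in $X$. Call it \emph{admissible} if its law on words of each length $n$ is absolutely continuous with respect to $\mu^n$, and the expected number of its letters in $A$ is a finite constant times $\mu(A)$ for all $A\in\mathcal F$. The stationary concatenation of independent copies of an admissible word belongs to $\cA$. It is ergodic, being a factor of a tower over a Bernoulli shift. From time $0$ on, it consists of a piece of one word followed by independent copies of $W$.

For $P\in\cA$ let $P^{[L]}$ be the concatenation of words with law $P_L$. Then $P^{[L]}\to P$ as $L\to\infty$. Under $P^{[L]}$, letters at mutual distances at least $L$ are independent. Ergodic laws form a $G_\delta$ set in the weak topology, so they form a dense $G_\delta$ subset of $\cA$.

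\subsection{From processes to transformations}
A \emph{cylinder} is a Borel subset of $X^\Z$ which depends on finitely many coordinates.

\begin{lemma}\label{transfer}
Let $G\subset X^\Z$ be a countable intersection of countable unions of cylinders. Assume that the ergodic $P\in\cA$ with $P(G)=1$ are dense in $\cA$. Then there is an ergodic automorphism $T$ such that $(T^ix)_{i\in\Z}\in G$ for almost every $x$.
\end{lemma}

\begin{proof}
Intersect $G$ with the events
\begin{equation}\label{erg}
\liminf_n\Bigl|\frac1n\sum_{0\le i<n}1_C(\xi_i)-\mu(C)\Bigr|=0,\qquad C\text{ a cell}.
\end{equation}
This preserves the assumptions. Write $G=\bigcap_jG_j$, where the $G_j$ are decreasing countable unions of cylinders.

We first show how to record the neighbours of a letter in its remote digits. Fix $Q\in\cA$ and $j\le t$. Let $c_i$ be the cell of rank $t$ containing $\xi_i$. Let $w_i$ be the pair of cells of rank $j$ containing $\xi_{i-1}$ and $\xi_{i+1}$. Split each cell $c$ of rank $t$ into $4^j$ Borel sets $D(c,w)$ of measures $Q(c_0=c,\,w_0=w)$. Given $\xi$, draw independent $\xi_i'$ with laws $\mu_{D(c_i,w_i)}$. The law $Q^t$ of $\xi'$ belongs to $\cA$. Under $Q^t$, $w_0$ is a Borel function of the zeroth letter.

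We claim that $Q^t(K)\to Q(K)$ as $t\to\infty$ for every cylinder $K$. By stationarity we may regard $K$ as a subset of $X^N$. The probability that $\mu(D(c_i,w_i))<\eta\mu(c_i)$ for some $0\le i<N$ is at most $N4^j\eta$. Therefore
$$Q^t_N(H)\le N4^j\eta+\eta^{-N}(E_tQ_N)(H)$$
for every Borel set $H\subset X^N$. If $K'\subset X^N$ is clopen, then $Q_N^t(K')=Q_N(K')$ for large $t$. Taking $H=K\triangle K'$, we obtain
$$\limsup_t|Q^t(K)-Q(K)|\le N4^j\eta+(\eta^{-N}+1)\,Q_N(K\triangle K').$$
Choosing first $\eta$ and then $K'$ proves the claim.

Now we construct laws $P^j\in\cA$ and compact cylinders $K_j\subset G_j$ with two properties. On $K_j$, the cells of rank $j$ of $\xi_{-1}$ and $\xi_1$ are given by a Borel function of $\xi_0$; and
$$P^j(K_l)>1-2^{-l}\qquad(l\le j).$$
At step $j$, choose $Q\in\cA$ with $Q(G)=1$ so close to $P^{j-1}$ that it satisfies the inequalities with $l<j$. Choose a cylinder $K\subset G_j$ with $Q(K)>1-2^{-j}$. By the claim, all these inequalities hold for $P^j=Q^t$ if $t$ is large. Inner regularity of $P^j$ then provides $K_j\subset K$.

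Let $P$ be a weak limit point of $(P^j)$ on the compact space $X^\Z$. It is stationary with marginal $\mu$, and $P(K_l)\ge1-2^{-l}$ because $K_l$ is closed. By the Borel--Cantelli lemma, $P(G)=1$ and $\xi_{1},\xi_{-1}$ are almost surely Borel functions of $\xi_0$. Thus $\xi_i=T^i\xi_0$ for an automorphism $T$. By \eqref{erg}, the Birkhoff averages of the indicator of each cell have a constant limit, so $T$ is ergodic.
\end{proof}

\section{Domination by an integrable product}\label{s3}

\begin{theorem}\label{dom}
For a kernel $f$ of degree $d\ge2$ the following are equivalent.
\begin{enumerate}
\item[(a)] $f$ is product bounded.
\item[(b)] $U_nf\to\theta(f)$ almost surely for every absolutely regular process with densities.
\item[(c)] $\sup_n|U_nf|<\infty$ with positive probability for every absolutely regular Markov chain with densities.
\item[(d)] $f$ has a version such that, for every ergodic automorphism, $\sup_n|V_nf|<\infty$ on a set of positive measure.
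\item[(e)] $(U_nf)$ is bounded in probability for every ergodic process with densities.
\end{enumerate}
\end{theorem}

The proof rests on a dual description of (a). Call a family of boxes $R_b=A_{b,1}\times\dots\times A_{b,d}$ \emph{separated} if all the sides $A_{b,i}$, for all $b$ and $i$, are pairwise disjoint. Put
$$\nu_b=\Bigl|\int_{R_b}f\,d\mu^d\Bigr|^{1/d},\qquad \omega_b=\sum_{i=1}^d\mu(A_{b,i}).$$

\begin{lemma}\label{boxes}
If $f$ is not product bounded, there is a separated sequence of boxes with $\nu_b>0$, $\sum_b\nu_b=\infty$ and $\sum_b\omega_b\le1/4$.
\end{lemma}

\begin{proof}
For $Y\in\mathcal F$ let $M(Y)$ be the supremum of $\sum\nu_b$ over finite separated families in $Y^d$. We first show that $M(Y)<\infty$ implies that $f1_{Y^d}$ is product bounded.

For nonnegative $w\in L_\infty(Y)$ define
$$\Phi(w)=\sup\sum_b\Bigl|\int f\cdot(w_{b,1}\otimes\dots\otimes w_{b,d})\,d\mu^d\Bigr|^{1/d},$$
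the supremum being taken over finite families with $w_{b,i}\ge0$ and $\sum_{b,i}w_{b,i}\le w$. The functional $\Phi$ is superadditive and positively homogeneous.

Suppose that $\sum w_{b,i}\le1_Y$. Since $\mu$ is atomless, for each $t$ there are disjoint sets $A_{b,i}\subset Y$ with $E_t1_{A_{b,i}}=E_tw_{b,i}$. The integrals of $f$ against $1_{R_b}$ and against $\bigotimes_iw_{b,i}$ differ by at most $|f-E_tf|_1$. Letting $t\to\infty$, we conclude that $\Phi(w)\le M(Y)|w|_\infty$ for all $w\ge0$.

By the sandwich form of the Hahn--Banach theorem, there is a bounded linear functional $\gamma$ on $L_\infty(Y)$ with $\gamma(w)\ge\Phi(w)\ge0$ for $w\ge0$. The Yosida--Hewitt decomposition \cite{YH} gives a nonnegative $g\in L_1$ and sets $Y_k$ increasing to $Y$ modulo $0$ such that $\gamma(w)=\int gw\,d\mu$ whenever $w$ vanishes off some $Y_k$. Let $A_1,\dots,A_d\subset Y_k$ have positive measure, and put $w_i=1_{A_i}/\int_{A_i}(g+1)\,d\mu$. Then $\Phi(\sum w_i)\le\gamma(\sum w_i)\le d$, whence
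$$\Bigl|\int_{A_1\times\dots\times A_d}f\,d\mu^d\Bigr|\le d^d\prod_{i=1}^d\int_{A_i}(g+1)\,d\mu .$$
The boxes are arbitrary, so $|f|\le(d(g+1))^{\otimes d}$ a.e.\ on $Y^d$, as required.

Now suppose that $f1_{Y^d}$ is not product bounded. Then $M(Y)=\infty$, while each $\nu_b$ is at most $|f|_1^{1/d}$. Hence some finite separated family in $Y^d$ splits into $d+1$ subfamilies, each with $\sum\nu_b\ge1$. Let $D_0,\dots,D_d$ be the unions of their sides. These sets are disjoint, so the sets $(Y\setminus D_l)^d$ cover $Y^d$. On one of them $f$ is not product bounded. Keep the corresponding subfamily and repeat the argument in $Y\setminus D_l$.

Starting from $Y=X$, we obtain a separated sequence with $\sum\nu_b=\infty$ and $\sum\omega_b\le1$. It remains to delete the boxes with $\nu_b=0$ and finitely many others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dom}]
Under (a), some version satisfies $|f|\le g^{\otimes d}$ everywhere. Then (b) is Theorem U of \cite{Aa}, since $X$ is Borel isomorphic to $\R$. Assertion (c) follows from (b), and (d), (e) follow from Lemma \ref{suff}(i). In Steps 1 and 2 we assume that (a) fails and disprove (c) and (d). Step 3 shows that (e) implies (a).

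\smallskip\emph{Step 1: a Markov chain.}
Take the boxes of Lemma \ref{boxes}. Fix $b$ and $0<\delta\le\min_i\mu(A_{b,i})$. In each $A_{b,i}$ choose $\lfloor\mu(A_{b,i})/\delta\rfloor$ disjoint sets $A_{b,i,l}$ of measure $\delta$. Let $\eta_{i,l}$ be independent with laws $\mu_{A_{b,i,l}}$, and put
$$Z_b=\sum_{l_1,\dots,l_d}f(\eta_{1,l_1},\dots,\eta_{d,l_d}).$$
As $\delta\to0$, $\delta^dZ_b\to\int_{R_b}f\,d\mu^d$ in $L_1$. Indeed, the means converge, and for bounded $f$ the variance is $O(\delta)$, because terms without a common variable are independent. The general case follows by approximation, since $E|\delta^dZ_b|\le|f|_1$. Fix $\delta=\delta_b$ so small that $|Z_b|^{1/d}\ge\nu_b/(2\delta_b)$ with probability at least $1/2$.

Let $B$ be the complement of all the sets $A_{b,i,l}$, and let $p_b=2\delta_b/\mu(B)$. Then $\mu(B)\ge3/4$ and $\sum p_b\le2/3$. Define a random word $W$ as follows. Its first letter has law $\mu_B$. With probability $1-\sum p_b$ the word ends there. With probability $p_b$ we select $b$, draw the variables $\eta_{i,l}$, and toss $d$ fair coins. For $i=1,\dots,d$ in turn, we append the string $(\eta_{i,1},\eta_{i,2},\dots)$ if the $i$th coin shows heads.

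The expected number of letters in $B$ is $1$, and in $A_{b,i,l}$ it is $p_b/2=\delta_b/\mu(B)$. Thus $W$ is admissible. In its concatenation, the sequence of the sets $B$, $A_{b,i,l}$ containing the successive letters is a stationary, irreducible, aperiodic Markov chain with countably many states. Such a chain is absolutely regular \cite[Theorem 3.2]{Br}. Given this chain, the letters are independent and uniformly distributed in their sets. Hence they also form an absolutely regular Markov chain.

Put $Z=Z_b$ if $b$ is selected, and $Z=0$ if no box is selected. Then
\begin{equation}\label{infmean}
E|Z|^{1/d}\ge\sum_b\frac{p_b\nu_b}{4\delta_b}=\infty .
\end{equation}

\smallskip\emph{Step 2: unboundedness.}
Let $W'$ be either $W$, or a word which equals $W$ with probability $1/2$ and otherwise has the law $P_L$, where $P\in\cA$. In the concatenation of copies of $W'$, let $[0,N_k)$ be the time interval ending with the $k$th complete word. Then $N_k/k$ converges to a finite constant. Fix any version of $f$. Let $S_k$ be the sum of $f(\xi_{i_1},\dots,\xi_{i_d})$ over all tuples from $[0,N_k)$, or over the tuples of distinct indices; the argument is the same for both.

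Suppose that the $k$th word is of type $W$ and selects $b$. Fix everything up to that word except its $d$ coins. The alternating sum of the $2^d$ possible values of $S_k$ retains exactly the tuples which meet all $d$ strings. It therefore equals $d!\,Z_b$, and one of the values has modulus at least $2^{-d}|Z_b|$. Consequently, for every $K>0$,
$$\Pr\bigl(|S_k|>2^{-d}(Kk)^d\bigm|\text{earlier words}\bigr)\ge2^{-d-1}\Pr(|Z|^{1/d}>Kk).$$
By \eqref{infmean} the right side is not summable in $k$. L\'evy's conditional Borel--Cantelli lemma shows that $(U_nf)$ and $(V_nf)$ are almost surely unbounded.

The case $W'=W$ disproves (c). In the other case the concatenations tend to $P$ as $L\to\infty$, so they are dense in $\cA$. Lemma \ref{transfer}, applied to $G=\{\sup_n|V_nf|=\infty\}$, disproves (d).

\smallskip\emph{Step 3: boundedness in probability.}
Assume (e). Let $f^\circ$ be the top component in the Hoeffding decomposition of $f$, obtained by centering $f$ in each variable. The difference $f-f^\circ$ is the symmetrization of a kernel of degree $d-1$ and has the same $U$-statistics as that kernel. If $f^\circ$ is product bounded, this kernel again satisfies (e). Kernels of degree $1$ are product bounded. By induction on $d$ it therefore suffices to prove that $f^\circ$ is product bounded.

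The closed sets
$$F_K=\{Q\in\cA:\ Q(|U_nf|>K)\le2^{-d-2}\text{ for all }n\ge d\},\qquad K\in\N,$$
cover the ergodic laws. By Baire's theorem some $F_K$ has an interior point $P$.

Let $h$ be a random probability density on $X$ which takes finitely many values in $L_\infty(\mu)$ and satisfies $Eh\equiv1$. For integers $m\ge2$ and $k\ge1$ form a word of length $n=mLk$. Its first part consists of $(m-1)k$ independent blocks with law $E_tP_L$. Its second part is independent of the first and consists of $Lk$ letters which, given $h$, are independent with density $h$. This word is admissible. Fix $m$, $L$ and then $t$ so large that its concatenation $Q$ lies in $F_K$ for all $k$ and $h$.

With probability $1-1/m$ the origin falls in the first part of a word. Then $[0,n)$ contains the second part of that word, and otherwise only blocks and at most two fragments of blocks. Condition on the position of the origin and on the density $h$ of that word. The densities of all vectors of $d$ letters with distinct indices in $[0,n)$ are bounded uniformly in $k$. As $k\to\infty$, the frequency of each cell tends in probability to its measure under $(1+(h-1)/m)\mu$, uniformly in the position of the origin. Approximating $f$ in $L_1$ by its cell averages, we see that $U_nf$ tends in probability to
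$$\Theta(h)=\int f\cdot\Bigl(1+\frac{h-1}m\Bigr)^{\otimes d}d\mu^d.$$
Since $Q\in F_K$, every such random density satisfies
\begin{equation}\label{theta}
\Pr(|\Theta(h)|>K)\le2^{-d-1}.
\end{equation}

Suppose that $f^\circ$ is not product bounded. Lemma \ref{boxes}, applied to $f^\circ$, gives a finite separated family with $\nu=\sum\nu_b$ as large as we please. Discard the boxes with $\nu_b<\nu\omega_b/2$. The remaining sum $\nu'$ is at least $\nu/2$. Choose a remaining box $b$ with probability $q_b=\nu_b/\nu'\ge\omega_b/2$, choose independent fair bits $\e_1,\dots,\e_d$, and put
$$D=\frac1{q_b}\sum_{i=1}^d\e_i\bigl(1_{A_{b,i}}-\mu(A_{b,i})\bigr),\qquad h=1+\frac{D-ED}3 .$$
Here $E$ averages over $b$ and the bits. As $D\ge-2$ and $ED\le1/2$, $h$ is a random density of the permitted kind. For fixed $b$, the alternating sum of $\Theta(h)$ over the bits equals
$$\frac{d!}{(3mq_b)^{d}}\int_{R_b}f^\circ\,d\mu^d,$$
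which has modulus $d!\,(\nu'/(3m))^d$. For large $\nu$ it follows that $|\Theta(h)|>K$ with probability at least $2^{-d}$. This contradicts \eqref{theta}.
\end{proof}

\section{Strong law of large numbers for kernels of degree $2$}\label{s4}

\subsection{Oscillation under rapid mixing}

\begin{theorem}\label{osc}
Let $f$ be a product bounded kernel of degree $2$, and let $(r_n)_{n\ge1}$ be positive numbers. There is an ergodic process with densities such that $\rho^*(n)\le r_n$ for all $n$ and, along two nonrandom subsequences, $U_nf$ tends almost surely to $\theta^*(f)$ and to $\theta_*(f)$, respectively. Without the condition on $\rho^*$, the laws of such processes are dense in $\cA$.
\end{theorem}

Together with Lemma \ref{suff}(i), this gives the first assertion of Statement C. The proof needs two lemmas. The first says that the upper integral is nearly attained by nearly uncorrelated variables. For cells $A,B$ and a bounded kernel $\varphi$, let $\theta_{AB}$ and $\theta^*_{AB}$ be the integral and the upper integral of $\varphi$ on $(A\times B,\mu_A\times\mu_B)$.

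\begin{lemma}\label{couple}
For every $\delta>0$ there is an absolutely continuous probability measure $\kappa_{AB}$ on $A\times B$, with marginals $\mu_A$ and $\mu_B$, under which the two coordinates have maximal correlation at most $\delta$ and $\int\varphi\,d\kappa_{AB}\ge\theta^*_{AB}-\delta$.
\end{lemma}

\begin{proof}
Integrals below are taken with respect to $\mu_A\times\mu_B$. Regard a function $k\in L_2(\mu_A\times\mu_B)$ as an element of the space $\mathcal K$ of compact operators from $L_2(\mu_B)$ to $L_2(\mu_A)$, with operator norm $\|k\|$. We claim that $(1,\theta^*_{AB})$ lies in the closure of the convex cone
$$\Bigl\{(k,y)\in\mathcal K\times\R:\ k\in L_2,\ k\ge0,\ y\le\int\varphi k\Bigr\}.$$
Here $1$ is the constant function.

Suppose not. The dual of $\mathcal K$ is the trace class. Separation therefore gives a nuclear kernel $h$ and a number $\lambda$ such that $\lambda y\le\int hk$ on the cone and $\lambda\theta^*_{AB}>\int h$. The first inequality forces $\lambda\ge0$ and $\lambda\varphi\le h$ a.e. By \eqref{tail}, the upper integral of $h$ equals $\int h$. Hence $\lambda\theta^*_{AB}\le\int h$, a contradiction.

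Thus, for $0<\e<1$, there is $k\ge0$ with $\|k-1\|\le\e^2$ and $\int\varphi k\ge\theta^*_{AB}-\e$. It remains to correct its marginal densities $p$ and $q$, which satisfy $|p-1|_2,|q-1|_2\le\e^2$. Put
$$a=\frac1{\max(p,1)},\qquad b=\frac1{\max(q,1)},\qquad k'=(1-\e)(a\otimes b)\,k .$$
Since $0\le1-a\le|p-1|$, and similarly for $b$,
$$\|k'-1\|\le\e+\|k-1\|+|1-a|_2+|1-b|_2\le4\e.$$
The marginals $p',q'$ of $k'$ are at most $1-\e$ and lie within $4\e$ of $1$ in $L_2$. The missing mass $s=1-\int k'$ belongs to $[\e,4\e]$. The function
$$k''=k'+s^{-1}(1-p')\otimes(1-q')$$
is nonnegative and has both marginals equal to $1$. Moreover, $\|k''-1\|\le20\e$, and $|k''-k|_1\le\int(k-k')+s\le9\e$. The maximal correlation under the density $k''$ is $\|k''-1\|$. For small $\e$ this density defines $\kappa_{AB}$.
\end{proof}

The second lemma inserts these couplings into a process at one lag. We use the theorem of Cs\'aki and Fischer \cite{CF} (see also \cite{Br}): if the pairs $(\zeta_j,\zeta_j')$ are independent, the maximal correlation of $(\zeta_j)_j$ and $(\zeta'_j)_j$ is the supremum of the maximal correlations of the pairs.

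\begin{lemma}\label{step}
Let $\varphi$ be a bounded kernel of degree $2$, $P\in\cA$, $m\ge1$ and $\delta>0$. Assume that the law $\pi$ of $(\xi_0,\xi_m)$ satisfies $\pi\ge c\mu^2$, where $c\ge0$. There are laws $P^t\in\cA$, $t\ge1$, with the following properties.
\begin{enumerate}
\item If a finite set $J\subset\Z$ contains no two points at distance $m$, the law of $(\xi_i)_{i\in J}$ under $P^t$ is obtained by applying $E_t$ to its law under $P$.
\item The law $\pi^t$ of $(\xi_0,\xi_m)$ under $P^t$ satisfies $\pi^t\ge\frac34c\mu^2$ and
$$\liminf_t\int\varphi\,d\pi^t\ge\int\varphi\,d\pi+\frac c4\bigl(\theta^*(\varphi)-\theta(\varphi)\bigr)-\delta.$$
\item $\rho^*_{P^t}(n)\le\max(\rho^*_P(n),\delta)$ for $n\le m$, and $\rho^*_{P^t}(n)\le\rho^*_P(n)$ for $n>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ have law $P$, and let $c_i$ be the cell of rank $t$ containing $\xi_i$. Let $(\e_i)$ be independent fair bits, independent of $\xi$. Put $H_i=(c_i,\e_i)$ and $H=(H_i)$. Match $i$ with $i+m$ whenever $(\e_i,\e_{i+m})=(0,1)$. The matched pairs are disjoint. Given $H$, draw $(\xi_i',\xi'_{i+m})$ from $\kappa_{c_ic_{i+m}}$ for each matched pair, and $\xi_i'$ from $\mu_{c_i}$ for each unmatched $i$, all independently. Let $P^t$ be the law of $\xi'$.

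A set $J$ as in (1) contains no matched pair. Given $H$, its letters are therefore independent with laws $\mu_{c_i}$. This proves (1). In particular the marginal is $\mu$, and clearly $P^t\in\cA$.

Summing over cells of rank $t$, we have
$$\pi^t=\frac34E_t\pi+\frac14\sum_{A,B}\pi(A\times B)\,\kappa_{AB}.$$
Hence $\pi^t\ge\frac34c\mu^2$ and
$$\int\varphi\,d\pi^t\ge\int\varphi\,d(E_t\pi)+\frac14\sum_{A,B}\pi(A\times B)(\theta^*_{AB}-\theta_{AB})-\delta .$$
The differences $\theta^*_{AB}-\theta_{AB}$ are nonnegative, and $\pi(A\times B)\ge c\mu(A)\mu(B)$. Gluing together majorants on the rectangles shows that $\sum\mu(A)\mu(B)\theta^*_{AB}\ge\theta^*(\varphi)$. This proves (2).

For (3), let $F$ and $G$ be bounded functions of $(\xi_i')_{i\in S}$ and $(\xi'_i)_{i\in S'}$, where $S,S'$ are finite sets at distance at least $n$. Given $H$, the Cs\'aki--Fischer theorem bounds their correlation by $\delta_n$, where $\delta_n=\delta$ for $n\le m$ and $\delta_n=0$ for $n>m$. A letter matched with a letter outside $S$ has conditional law $\mu_{c_i}$, just as an unmatched letter does. So $E(F|H)$ depends only on $(H_i)_{i\in S}$, and similarly for $G$. By the same theorem, $(H_i)_{i\in S}$ and $(H_i)_{i\in S'}$ have maximal correlation at most $\rho^*_P(n)$. Therefore
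\begin{align*}
|\Cov(F,G)|&\le\delta_n\sqrt{E\Var(F|H)\;E\Var(G|H)}\\
&\qquad+\rho_P^*(n)\sqrt{\Var E(F|H)\;\Var E(G|H)}\\
&\le\max(\delta_n,\rho^*_P(n))\sqrt{\Var F\,\Var G},
\end{align*}
by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{osc}]
For the first assertion we may assume that $r_n$ decreases to $0$. For the second we take $r_n\equiv1$. Let $\cB_0$ be the set of $P\in\cA$ such that $\rho^*(n)\le r_n$ for all $n$, and $\xi_0,\xi_m$ are independent for all large $m$. It contains $\mu^\Z$. Let $\cB$ be its closure.

The bounds on $\rho^*$ persist in $\cB$, since they can be tested on bounded functions of finitely many letters. In the first case all laws in $\cB$ are thus ergodic. In the second case $\cB_0$ contains every $P^{[L]}$, so $\cB=\cA$. In both cases the ergodic laws are residual in the Polish space $\cB$.

Let $\varphi$ be a bounded kernel. We claim that, for every $j\ge1$, the open set
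$$O_j=\{P\in\cB:\ E_PU_n\varphi>\theta^*(\varphi)-1/j\ \text{ for some }n>j\}$$
is dense in $\cB$. Take $P\in\cB_0$, a small $\e>0$, and a large $L$ such that $\xi_0,\xi_m$ are independent for $m\ge L$. Fix $n>\max(j,L/\e)$, and fix $q$ with $(3/4)^q(\theta^*(\varphi)-\theta(\varphi))<\e$.

For $m=L,\dots,n-1$ in turn, apply Lemma \ref{step} $q$ times at lag $m$, with $c=1,\frac34,\dots,(\frac34)^{q-1}$. By (1), each application preserves independence at every other lag, so $c=1$ is available whenever a new lag is started. Also by (1), taking $t$ large makes the changes in $P_L$, and in the laws at the lags already treated, as small as we like. The gains in (2) at one lag add up to $(1-(3/4)^q)(\theta^*(\varphi)-\theta(\varphi))$.

Taking $\delta\le r_n$ small and $t$ large at each of these finitely many steps, we arrive at a law $Q$ with
$$\|Q_L-P_L\|<\e,\qquad E_Q\varphi(\xi_0,\xi_m)>\theta^*(\varphi)-2\e\quad(L\le m<n).$$
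By (1) and (3), $Q\in\cB_0$. The lags below $L$ carry weight at most $2L/n<2\e$ in $U_n$. Thus $Q\in O_j$ if $\e$ is small, and $Q$ is close to $P$ if, in addition, $L$ is large. This proves the claim.

If $P\in\bigcap_jO_j$ is ergodic, then $E_P(U_n\varphi-\theta^*(\varphi))^+\to0$ by Lemma \ref{suff}(i). It follows that
\begin{equation}\label{sub}
\liminf_nE_P|U_n\varphi-\theta^*(\varphi)|=0 .
\end{equation}

Now take a version with $|f|\le g\otimes g$ everywhere. Put $Y_K=\{g\le K\}$ and $f_K=f1_{Y_K\times Y_K}$. A residual set of ergodic laws in $\cB$ satisfies \eqref{sub} for all the kernels $\pm f_K$, $K\in\N$. The tensor $w_K=g^{\otimes2}-(g1_{Y_K})^{\otimes2}$ dominates $|f-f_K|$, and $\theta(w_K)\to0$. Under each of these laws,
$$|\theta^*(f)-\theta^*(f_K)|\le\theta(w_K),\qquad\limsup_n|U_nf-U_nf_K|\le\theta(w_K)\ \text{ a.s.}$$
Hence $U_nf\to\theta^*(f)$ in probability along a subsequence, and almost surely along a further one. The same applies to $-f$.
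\end{proof}

\subsection{The criterion}
In the next theorem, convergence means convergence to a finite limit.

\begin{theorem}\label{crit}
For a kernel $f$ of degree $2$ the following are equivalent.
\begin{enumerate}
\item[(a)] $f\in\cR_2$.
\item[(b)] $f$ has a version such that $U_nf$ and $V_nf$ tend to $\theta(f)$ almost surely for every ergodic process.
\item[(c)] $f$ has a version such that $V_nf$ converges almost everywhere for every ergodic automorphism.
\item[(d)] $U_nf$ converges in probability for every ergodic process with densities.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{suff}(ii), (a) implies (b), which implies (c) and (d). Each of (c) and (d) implies that $f$ is product bounded, by Theorem \ref{dom}. Theorem \ref{osc} then shows that (d) implies (a).

Let $f$ be a version as in (c). We first dispose of the diagonal terms in
\begin{equation}\label{diag}
n^2V_nf=n(n-1)U_nf+\sum_{0\le i<n}f(\xi_i,\xi_i).
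\end{equation}
Put $\Delta(x)=|f(x,x)|^{1/2}$, and suppose that $\Delta\notin L_1(\mu)$. Under every law $P^{[L]}$, the Borel--Cantelli lemma gives $\limsup\Delta(\xi_n)/n=\infty$, while $(U_nf)$ is bounded by Lemma \ref{suff}(i). By \eqref{diag}, $(V_nf)$ is almost surely unbounded. Lemma \ref{transfer} then contradicts (c).

Hence $\Delta\in L_1(\mu)$. For every process, the last sum in \eqref{diag} is bounded in modulus by $\max_{i<n}\Delta(\xi_i)\sum_{i<n}\Delta(\xi_i)=o(n^2)$. So $U_nf$ converges almost everywhere for every ergodic automorphism. On the other hand, by Theorem \ref{osc} we can apply Lemma \ref{transfer} to
$$G=\{\limsup U_nf\ge\theta^*(f),\ \liminf U_nf\le\theta_*(f)\}.$$
The resulting automorphism shows that $\theta^*(f)=\theta_*(f)$.
\end{proof}

\section{A Central Limit Theorem under strong mixing}\label{s5}

\begin{theorem}\label{clt}
A bounded kernel $f$ of degree $2$ belongs to $\cR_2$ if and only if there are positive numbers $r_n$ with the following property. For every process with densities such that $\alpha(n)\le r_n$ for all $n\ge1$, the sequence $\sqrt n\,(U_nf-\theta(f))$ converges in distribution to a centered, possibly degenerate, Gaussian law.
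\end{theorem}

\begin{proof}
If $f\notin\cR_2$, Theorem \ref{osc} excludes every sequence $(r_n)$. Let $f\in\cR_2$, and write its Hoeffding decomposition as
$$f(x,y)=\theta(f)+f_1(x)+f_1(y)+f^\circ(x,y).$$
Then $f^\circ\in\cR_2$ and $|f^\circ|\le M$ for some $M$. Given $\e>0$, Lemma \ref{suff}(iii) provides step functions with $u\le f^\circ\le v$ a.e.\ and $\theta(v-u)<\e$. Choose a finite partition of $X$ on which their factors are constant. Let $s$ be the average of $f^\circ$ over products of its atoms. Then $|f^\circ-s|\le v-u$ a.e., and $s$ has integral zero in each variable.

Let $k\ne l$, and let $i$ lie to the left of all of $j,k,l$, or to the right of all of them, at distance at least $m\ge1$. The covariance inequality for bounded variables gives
\begin{align*}
E(v-u)(\xi_i,\xi_j)&\le\e+C_\e\alpha(m),\\
|E\,s(\xi_i,\xi_j)f^\circ(\xi_k,\xi_l)|&\le C_\e\alpha(m),
\end{align*}
where $C_\e$ does not depend on the process. Therefore
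$$|Ef^\circ(\xi_i,\xi_j)f^\circ(\xi_k,\xi_l)|\le\psi(\alpha(m)),$$
where $\psi(a)=\inf_\e\bigl(M\e+(M+1)C_\e a\bigr)$. This function is nondecreasing and tends to $0$ with $a$. Choose $0<r_m\le m^{-2}$ with $\psi(r_m)\le m^{-3}$.

We now count as in \cite{Yo}. Arrange $i,j,k,l\in[0,n)$ in nondecreasing order, and let $m$ be the larger of the first and the last gap. There are $O((m+1)n^2)$ quadruples with a given $m$. Hence $E(U_nf^\circ)^2=O(n^{-2})$, and
$$\sqrt n\,(U_nf-\theta(f))=\frac2{\sqrt n}\sum_{0\le i<n}f_1(\xi_i)+o_P(1).$$
The CLT for bounded sequences with $\sum\alpha(n)<\infty$ \cite[Theorem 18.5.4]{IL} completes the proof.
\end{proof}

\section{Kernels of degree $3$ and higher}\label{s6}

A \emph{tree} is a nonempty set of finite sequences of integers, called nodes, which is closed under taking initial segments. We write $u\preceq s$ if $u$ is an initial segment of $s$, and $|s|$ for the length of $s$. The entries of nodes are taken from $\N$. A tree is \emph{well founded} if it has no infinite branch. The well founded trees form a complete coanalytic subset of the compact space of trees \cite[32.B]{Ke}.

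\begin{theorem}\label{high}
For $d\ge3$ the set $\cG_d$ is a complete coanalytic subset of $L_1(\mu^d)$.
\end{theorem}

\begin{remark}
The set $\cR_d$ is analytic by its definition, so $\cR_d\subsetneq\cG_d$ for $d\ge3$. The new feature of degree three is that two arguments can name a set on which the third is tested.
\end{remark}

\begin{proof}
For $d\le N\le N'$, the quantity
$$E_P\min\Bigl(1,\max_{N\le n\le N'}|U_nf-\theta(f)|\Bigr)$$
is continuous in $P\in\cA$ uniformly in $f$, and continuous in $f\in L_1$ for fixed $P$. So the pairs $(f,P)$, with $P$ ergodic, for which the strong law fails form a Borel set. Hence $\cG_d$ is coanalytic.

We shall construct a continuous map $\tau\mapsto f_\tau$ such that $f_\tau\in\cG_3$ if and only if the tree $\tau$ is well founded. This also settles $d>3$, because adding dummy variables and symmetrizing does not change $U$-statistics.

\smallskip\emph{Step 1: the kernels.}
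For each nonempty node $s$ choose a group $\Gamma_s=(\Z/2\Z)^{m_s}$ and a nonzero element $e_s\in\Gamma_s$, so that $\sum_s|\Gamma_s|^{-1}<\infty$. Let $X'=\prod_s\Gamma_s$. An \emph{$s$-atom} is a subset of $X'$ defined by fixing the coordinates $x_u$, $u\preceq s$. Two points, or two $s$-atoms, are \emph{$s$-adjacent} if $x_u-y_u=e_u$ for some nonempty $u\preceq s$.

At most $2^{|s|}$ points can be pairwise $s$-adjacent. Indeed, choose homomorphisms $\chi_u:\Gamma_u\to\Z/2\Z$ with $\chi_u(e_u)=1$. Then $s$-adjacent points have different vectors $(\chi_u(x_u))_{u\preceq s}$.

Let $\cC_s$ be the finite collection of all unions of pairwise $s$-adjacent $s$-atoms. Enumerate the triples $a=(s,C,w)$ with $C\in\cC_s$ and $1\le w\le|s|$. Choose integers $N_a$ with $\sum_a1/N_a\le1/100$, and let $X''=\prod_a\{1,\dots,N_a\}$. We realize $(X,\mu)$ as $X'\times X''$ with the product of the uniform measures, and regard the sets $C$ as subsets of $X$.

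A pair $y,z\in X$ \emph{names} $a$ if $a$ is the first index in the enumeration with $y_a=z_a$. Let $R_s\subset X^3$ consist of the triples in which two of the points name some $(s,C,w)$ and the third lies in $C$. This set is clopen, and $\sum_s\mu^3(R_s)\le3/100$. For a set $\Sigma$ of nodes, let $f_\Sigma$ be the indicator of $\bigcup_{s\in\Sigma}R_s$; the empty node contributes nothing. The map $\tau\mapsto f_\tau$ is continuous into $L_1(\mu^3)$, and
\begin{equation}\label{small}
\theta(f_\tau)\le3/100.
\end{equation}

\smallskip\emph{Step 2: well founded trees.}
Let $\tau$ be well founded, and fix an ergodic $P\in\cA$. Put
$$M_n(\Sigma)=\sup_{s\in\Sigma,\ C\in\cC_s}\frac1n\sum_{0\le i<n}1_C(\xi_i),\qquad\gamma(\Sigma)=\limsup_nM_n(\Sigma),$$
an empty supremum being $0$. By ergodicity, $\gamma(\Sigma)$ is almost surely constant. It is monotone and subadditive in $\Sigma$. Averaging over sliding windows of length $n$ and using Birkhoff's theorem gives $\gamma(\Sigma)\le EM_n(\Sigma)$ for every $n$.

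Call $\Sigma$ \emph{thin} if $\inf\gamma(\Sigma\setminus F)=0$, the infimum being over finite sets $F$. Finite sets are thin, and so are finite unions of thin sets. We prove by well founded induction that $\tau_t=\{s\in\tau:t\preceq s\}$ is thin for every $t\in\tau$.

Assume this for the immediate successors of $t$. Let $\Sigma_K$ be the set of $s\in\tau_t\setminus\{t\}$ whose entry following $t$ exceeds $K$. Then $\tau_t\setminus\Sigma_K$ is thin, so it suffices to show that $\gamma(\Sigma_K)\to0$. The set
$$Z_K=\{(x,y):\ x_u-y_u\in\{0,e_u\}\text{ for some }u\in\Sigma_K\}$$
has measure at most $2\sum_{u\in\Sigma_K}|\Gamma_u|^{-1}$, which tends to $0$.

Suppose that $x,y\in C\in\cC_s$ with $s\in\Sigma_K$, and that $(x,y)\notin Z_K$. Then $x$ and $y$ lie in distinct $s$-atoms, so $x_u-y_u=e_u$ for some $u\preceq s$. This $u$ is not in $\Sigma_K$, so $u\preceq t$. Thus $x$ and $y$ are $t$-adjacent. The bound from Step 1 now gives
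$$\gamma(\Sigma_K)\le EM_n(\Sigma_K)\le\frac{2^{|t|}}n+\sum_{0\le i<j<n}P\bigl((\xi_i,\xi_j)\in Z_K\bigr).$$
Since $P$ has densities, the last sum tends to $0$ as $K\to\infty$. Letting $n\to\infty$ afterwards completes the induction. In particular, $\tau$ is thin.

A pair names at most one index, so $V_nf_\Sigma\le3M_n(\Sigma)$. For finite $F\subset\tau$, $f_F$ is a step function and $f_F\le f_\tau\le f_F+f_{\tau\setminus F}$. Almost surely, all limit points of $V_nf_\tau$ therefore lie between $\theta(f_F)$ and $\theta(f_F)+3\gamma(\tau\setminus F)$. Letting $F$ increase to $\tau$, we get $V_nf_\tau\to\theta(f_\tau)$. For bounded kernels $U_n-V_n\to0$ uniformly, so $f_\tau\in\cG_3$.

\smallskip\emph{Step 3: trees with an infinite branch.}
Let $s_1\preceq s_2\preceq\cdots$ be nodes of $\tau$ with $|s_w|=w$. Let $\zeta$ be a uniformly distributed $2$-adic integer, and give the site $i\in\Z$ the label $\zeta+i$. For an integer $w\ge1$, call two sites \emph{$w$-partners} if their labels differ exactly at the nonzero binary digits of $w$. Each site has one $w$-partner. Almost surely, any two distinct sites are $w$-partners for exactly one $w$.

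A \emph{$k$-block} is a maximal set of sites whose labels agree outside the lowest $k$ digits. It is an interval of length $2^k$. Two of its sites are $w$-partners with $w<2^k$, and $w\ge2^{k-1}$ exactly when they lie in different halves.

Start with independent letters of law $\mu$, independent of $\zeta$, and modify them in two rounds. First, for all $w$ and all $w$-partners $i<j$, replace the coordinate $s_w$ of $\xi_j$ by that of $\xi_i$ plus $e_{s_w}$. The letters of a $k$-block $I$ are then pairwise $s_{2^k}$-adjacent. The union $C_I$ of their $s_{2^k}$-atoms thus belongs to $\cC_{s_{2^k}}$. Second, whenever $i<j$ are $w$-partners in different halves of a $k$-block $I$, replace the coordinate $(s_{2^k},C_I,w)$ of $\xi_j$ by that of $\xi_i$.

The resulting sequence is a factor of the product of the odometer and a Bernoulli shift, so it is stationary and ergodic. Each coordinate of each letter takes part in at most one of the imposed relations. A finite window contains both ends of only finitely many relations, and a single site contains both ends of none. Given $\zeta$, the $X'$-coordinates in a window are therefore uniform subject to finitely many relations of positive probability. The same is true of its $X''$-coordinates, given $\zeta$ and all $X'$-coordinates. Hence the marginal is $\mu$ and the process has densities.

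Let $i,j$ lie in different halves of a $k$-block $I$. Given $\zeta$ and the $X'$-coordinates, any coordinate $a$ other than the imposed one agrees at $i$ and $j$ with probability $1/N_a$. So $\xi_i,\xi_j$ name the imposed index with probability at least $0.99$. In that case $f_\tau(\xi_h,\xi_i,\xi_j)=1$ for all $h\in I$.

For $n=2^{k+1}$, the interval $[0,n)$ contains a $k$-block, which supplies $n^3/16$ such triples $(h,i,j)$. Thus $EV_nf_\tau\ge0.99/16>0.06$. By \eqref{small} and bounded convergence, $f_\tau\notin\cG_3$.
\end{proof}

\section{Examples and applications}\label{s7}

\subsection{Projective tensor products}
By \eqref{tail}, the real symmetric elements of $L_{d,\pi}(\mu^d)$ belong to $\cR_d$. So do all kernels which can be enclosed between elements of $L_{d,\pi}(\mu^d)$ with arbitrarily close integrals, as proposed in \cite[Remark 5]{DG}. For $f\in L_{d,\pi}(\mu^d)$, use in \eqref{sand} the tensors provided by \eqref{tail}. This shows that $\tilde f$ is the sum of the defining series on $X_0^d$, for a set $X_0$ of full measure. Hence the version of Lemma \ref{suff}(ii) agrees with the restriction operator of \cite{DG}. By Theorem \ref{crit}, no choice of versions extends the ergodic theorem in degree two beyond $\cR_2$.

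\subsection{Translation-invariant kernels}
Let $X=\R/\Z$ with Haar measure, and let $f(x,y)=\varphi(x-y)$, where $\varphi$ is even and integrable. For such kernels, $f\in L_{2,\pi}(\mu^2)$ means that $\varphi$ has an absolutely convergent Fourier series \cite[Section 9]{DG}. The exact conditions are as follows: \emph{$f$ is product bounded if and only if $\varphi\in L_\infty$, and $f\in\cR_2$ if and only if $\varphi$ agrees a.e.\ with a Riemann integrable function.} An analogous result for virtual continuity is in \cite{VZP}.

Sufficiency is clear. For necessity, suppose that $f\le c$ a.e.\ on $A\times B$. Then $\varphi\le c$ a.e.\ on the open set $\{z:\mu(A\cap(B+z))>0\}$. This set is the whole circle if $\mu(A),\mu(B)>1/2$. Applying this to $|f|$ gives the first assertion.

The same open set contains $x-y$ whenever $x$ and $y$ are density points of $A$ and $B$. Let $\overline\varphi$ and $\underline\varphi$ be the essential upper and lower limits of a bounded $\varphi$. Every step majorant of $f$ thus dominates $\overline\varphi(x-y)$ a.e. Hence $\theta^*(f)\ge\int\overline\varphi\,d\mu$, and likewise $\theta_*(f)\le\int\underline\varphi\,d\mu$. If $f\in\cR_2$, then $\overline\varphi=\underline\varphi=\varphi$ a.e., and $\overline\varphi$ is continuous almost everywhere.

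For example, let $\varphi$ be the indicator of a symmetric Cantor set of positive measure. Among processes with densities, the strong law holds for all absolutely regular ones, and fails for some $\rho^*$-mixing ones with any prescribed rate.

\subsection{Continuous and singular kernels}\label{topol}
Let $f\in\cR_d$. Refine the Polish topology of $X$, keeping its Borel sets, so that $X_0$ becomes open and all factors of the tensors in \eqref{sand} become continuous \cite[Section 13]{Ke}. Then $\tilde f$ is continuous at every point of $X_0^d$ where $\inf_j(v_j-u_j)=0$, that is, almost everywhere. So in degree two the hypotheses of Theorem U in \cite{Aa}, product boundedness and a.e.\ continuity, are necessary up to the choice of a version and a topology.

Finally, let $X$ be a Polish metric space, and let $f$ be a kernel with $|f(x,y)|\to\infty$ as the distance between $x\ne y$ tends to $0$. The logarithm of the distance, which occurs in the Takens estimator \cite{BBD}, is an example whenever it is integrable. For any set $Y$ of positive measure, $Y\times Y$ contains a set of positive measure of arbitrarily close pairs. Taking $Y=\{g\le K\}$, we see that $f$ is not product bounded. By Theorem \ref{dom}, whatever the atomless marginal, the $U$-statistics of $f$ are almost surely unbounded for some absolutely regular Markov chain with densities.

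\end{document}
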